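\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\can}{\lambda_{\mathrm{can}}}

\title{Persistent Liouville skeletons and Mitsumatsu's construction\\ via a $C^2$ Lagrangian plane field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hozoori proved that a Liouville 4-manifold whose skeleton is a $C^1$-persistent hypersurface, transverse to the kernel of the Liouville form, comes from Mitsumatsu's construction for an Anosov 3-flow. He also described the skeleton dynamics without transversality. We give a short proof of both statements. The main point is that the invariant Lagrangian plane field through the normal direction is automatically $C^2$, so that the interpolation between two contact forms can be read off in a collar of the skeleton. We also show that the contact forms can be taken smooth exactly when the skeleton dynamics has a smooth model, and that such a model need not exist.
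\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

A Weinstein 4-manifold has the homotopy type of a 2-complex. Hence a Liouville structure on $\R\times M$, with $M$ a closed 3-manifold, is never Weinstein. McDuff \cite{mcduff} and Geiges \cite{geiges} found the first such structures, and Mitsumatsu \cite{mitsumatsu} showed that they can be built from Anosov flows by interpolating between a negative and a positive contact form. His construction was extended and turned into a characterization of Anosov 3-flows in \cite{hoz3,massoni}, and it underlies the Floer theory of these flows \cite{clmm}.

Hozoori \cite{H} placed the variants of this construction in one framework. A {\em Liouville interpolation system} (LIS) is a Liouville form
$$\lambda_-\alpha_-+\lambda_+\alpha_+\qquad\text{on }\R_s\times M,$$
where $\alpha_\pm$ are contact forms of opposite signs with transverse kernels, and $\lambda_+/\lambda_-$ increases from $0$ to $\infty$ with $s$. It {\em supports} a flow along $\ker\alpha_-\cap\ker\alpha_+$ (see Definition~\ref{lis}). When the flow is Anosov, the skeleton is a $C^1$-persistent hypersurface. The main classification result of \cite{H}, Theorem~1.12 there, is a converse to this fact. Our purpose is to give a short proof of it.

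\vskip0.4cm
\noindent\fbox{\parbox{0.97\textwidth}{\textbf{Assumptions:} $(W,\alpha)$ denotes a $C^\infty$ Liouville 4-manifold, with symplectic form $\omega=d\alpha$, Liouville vector field $Y$ and skeleton $\Lambda$. The 3-manifolds $M$ and $M'$ are smooth, closed and oriented. We write $X^t$ for the flow of a vector field $X$.}}
\vskip0.4cm

A {\em $C^r$-strict Liouville equivalence} is a $C^r$ diffeomorphism pulling one Liouville form back to the other. A persistent skeleton is a priori only a $C^1$ manifold, so we have to say what it means for a LIS to support its flow. A {\em model} of $Y|_\Lambda$ is a vector field $X$ on some $M$, together with a $C^1$ diffeomorphism $\Lambda\to M$ taking $Y$ to a positive multiple of $X$. A LIS supports $Y|_\Lambda$ when it supports a model.

\begin{theorem}\label{main}
Assume that $\alpha$ has no zeros and that $\Lambda$ is an oriented $C^1$-persistent 3-manifold, with invariant normal line bundle $E^n$. Consider the subsets $\Lambda_T=\{\ker\alpha=T\Lambda\}$ and $\Lambda_L=\{E^n\subset\ker\alpha\}$ of $\Lambda$.

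(a) $Y|_\Lambda$ satisfies Axiom A, and $\Lambda_T$ consists of finitely many repelling periodic orbits. Removing a suitable tubular neighborhood of $\Lambda_T$ from $\Lambda$ leaves a hyperbolic plug with core $\Lambda_L\neq\emptyset$.

(b) If $\ker\alpha\pitchfork T\Lambda$, then $Y|_\Lambda$ is a synchronized Anosov vector field, and $(W,\alpha)$ is $C^2$-strictly Liouville equivalent to a LIS of class $C^1$ which supports a $C^2$ model of $Y|_\Lambda$.

(c) In the situation of (b), let $X$ be any model of $Y|_\Lambda$ of class $C^r$, where $2\le r\le\infty$. Then $(W,\alpha)$ is $C^1$-strictly Liouville equivalent to a LIS $e^{-s}\alpha_-+e^s\alpha_+$ of class $C^r$ which supports $X$.
\end{theorem}

Part (a) is \cite[Theorem~1.12(a)]{H}. Parts (b) and (c) cover the two readings of \cite[Theorem~1.12(b)]{H}, which asserts a $C^1$-strict equivalence with a LIS supporting $Y|_\Lambda$. The proof given there builds the LIS in $C^1$ coordinates, and (b) improves on this by one derivative. If the LIS is required to be $C^\infty$, then the flow must have a $C^\infty$ model, in line with the standing convention of \cite{H} that flows are smooth. In that case (c) provides the LIS. The smoothness of the flow cannot be deduced from the other hypotheses.

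\begin{proposition}\label{nosmooth}
There is a Liouville manifold satisfying the hypotheses of Theorem~\ref{main}(b) for which $Y|_\Lambda$ has no $C^\infty$ model.
\end{proposition}

The proof of Theorem~\ref{main} starts from the fact that $Y^t$ multiplies $\omega$ by $e^t$. If it stretches the characteristic line of $\Lambda$ by a factor $\mu$, then it stretches $E^n$ by $e^t/\mu$. Together with normal hyperbolicity this gives one inequality, from which (a) follows. In the transverse case these two lines span the smooth rank 2 bundle $\ker\alpha/\langle Y\rangle$ along $\Lambda$. The flow contracts slopes in this bundle by $e^{-t}\mu^2$, while the inverse flow has derivative of norm $1/\mu$. Since
$$e^{-t}\mu^2\cdot(1/\mu)^2=e^{-t}<1$$
whatever $\mu$ is, $\langle Y\rangle\oplus E^n$ extends to an invariant $C^2$ plane field near $\Lambda$. Crossing a thin collar of $\Lambda$ along this plane field, we see $\alpha$ turn monotonically from one boundary contact form to the other. This is the LIS in (b).

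In \cite{H}, the regularity of the plane field is drawn from Hasselblatt's bunching theorem \cite{hasselblatt}. The passage from a collar to $W$ then uses an embedding theorem, which rests on a calculus of elementary isotopies, a Moser argument and an existence theorem from \cite{massoni}. Our proof of (a) and (b) uses none of these. For (c) we do need to know that a LIS is determined by its flow. The first case of the next theorem is the uniqueness statement in \cite[Theorem~1.5]{H}, with the orientation made explicit. We prove it by realizing all the systems which support a given flow as global sections of one flow in $T^*M$.

\begin{theorem}\label{rigid}
(Geometric rigidity) Consider two LISs supporting $X$ on $M$ and $X'$ on $M'$. Let $h:M\to M'$ be a diffeomorphism which takes $X$ to a positive multiple of $X'$ and respects the induced orientations of the dominating bundles.

(1) If all the data are $C^\infty$, the two systems are $C^\infty$-strictly Liouville equivalent.

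(2) If $h$ and the systems are $C^1$, and $X$ and $X'$ are $C^2$ and Anosov, the two systems are $C^1$-strictly Liouville equivalent.
\end{theorem}

Several ideas below come from \cite[Sections 4.1 and 7.1]{H}: following the angle between $\ker\alpha$ and $T\Lambda$ along orbits, pairing the two expansion rates, building a collar along an invariant Lagrangian plane field, and rescaling $\alpha$ by its own flow. Such pairing rules are a general feature of conformally symplectic dynamics (see \cite{gls}). Lemma~\ref{section} is a special case of the $C^r$-section theorem of Hirsch-Pugh-Shub \cite{hps}, proved by their fiber contraction method. We complete the collar as in Giroux's ideal Liouville domains \cite{giroux}, and Section~\ref{5.1} is an instance of symplectic reduction. The closest other work is that of Dimitroglou Rizell \cite[Section~2]{dr}, who obtains a linear model up to exact symplectomorphism when the skeleton is smooth, and that of Massoni \cite{massoni2,massoni3} on the skeletons of Liouville pairs and of their perturbations.

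\vskip0.4cm
\textbf{Organization of the paper:} Section~\ref{2} fixes the definitions and the tools. Parts (a) and (b) of Theorem~\ref{main} are proved in Sections~\ref{3} and~\ref{4}. Theorem~\ref{rigid} and part (c) are proved in Section~\ref{5}. Section~\ref{6}, on which nothing else depends, contains the example of Proposition~\ref{nosmooth}, and Section~\ref{7} records a question that it raises.

\section{Background from hyperbolic dynamics and Liouville geometry}\label{2}

\subsection{Hyperbolic sets and invariant sections}\label{2.1}

A compact invariant set $K$ of a non-singular flow is {\em hyperbolic} if the tangent bundle over $K$ has a continuous invariant splitting $E^s\oplus\langle X\rangle\oplus E^u$, with $E^s$ exponentially contracted and $E^u$ exponentially expanded. The flow is {\em Anosov} if the whole manifold is hyperbolic, and {\em synchronized} if moreover $X^t$ stretches $E^u$ by exactly $e^t$ in some norm. It satisfies {\em Axiom A} if its non-wandering set is hyperbolic and is the closure of the periodic orbits. A {\em hyperbolic plug} \cite{bby} is a compact 3-manifold with a non-singular vector field transverse to the boundary, whose maximal invariant set, the {\em core}, is hyperbolic with $E^s$ and $E^u$ of rank one.

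We use two textbook facts about a hyperbolic set $K$ \cite{fh}.

\begin{itemize}
\item {\em Unstable manifold theorem.} Each $x\in K$ lies in an embedded disk $W^u_{loc}(x)$, tangent to $E^u_x$, whose diameter tends to $0$ under $X^{-t}$ as $t\to\infty$. For an Anosov flow these disks form a foliation tangent to $E^u$. The same holds for $E^s$ with time reversed.
\item {\em Closing lemma.} Suppose that $y_i\to x\in K$, $t_i\to\infty$ and $X^{t_i}y_i\to x$, and that the segments $X^{[0,t_i]}y_i$ eventually lie in any given neighborhood of $K$. Then $x$ is a limit of periodic points.
\end{itemize}

In Section~\ref{5} we also use Doering's lemma \cite{doering}: a non-singular flow on a closed manifold is Anosov if its action on $TM/\langle X\rangle$ is hyperbolic. In particular, a $C^2$ model of an Anosov flow is Anosov.

\begin{lemma}\label{section}
Let $D$ be a compact Riemannian manifold, possibly with boundary, and let $r\in\{1,2\}$. Let $g:D\to D$ and $\Gamma:D\times[-1,1]\to[-1,1]$ be $C^r$ maps such that
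$$|\partial_z\Gamma(x,z)|\cdot\max(1,\|dg_x\|)^r<1\qquad\text{for all }(x,z).$$
Then the equation $\sigma(x)=\Gamma(x,\sigma(g(x)))$ has a unique solution $\sigma:D\to[-1,1]$, and $\sigma$ is $C^r$. Uniqueness also holds on every subset which $g$ maps into itself.
\end{lemma}

\begin{proof}
Let $c_0<1$ be the maximum of the left side. The map $\sigma\mapsto\Gamma(\cdot,\sigma\circ g)$ contracts the sup norm by $c_0$. This gives uniqueness, and shows that the iterates $\sigma_m$ of $\sigma_0=0$ converge uniformly to a solution. For $1\le j\le r$, the chain rule gives
$$\nabla^j\sigma_{m+1}=A_m(\nabla^j\sigma_m)+b_m,\qquad A_m(w)=\partial_z\Gamma(\cdot,\sigma_m\circ g)\,g^*w,$$
where $b_m(x)$ is a fixed continuous function of $x$ and of the derivatives of $\sigma_m$ of order less than $j$ at $g(x)$. The operators $A_m$ act on continuous covariant $j$-tensors with norm at most $c_0$, and they converge in norm to an operator $A$. By induction on $j$, the $b_m$ converge uniformly to some $b$. With $w=(1-A)^{-1}b$ we get
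$$\|\nabla^j\sigma_{m+1}-w\|\le c_0\|\nabla^j\sigma_m-w\|+o(1).$$
So $\nabla^j\sigma_m$ converges uniformly.
\end{proof}

\begin{remark}\label{weak}
The case $r=1$ gives the classical fact \cite{hps} that the weak bundles $E^{wu}=E^u\oplus\langle X\rangle$ and $E^{ws}=E^s\oplus\langle X\rangle$ of a $C^2$ Anosov 3-flow are $C^1$. Indeed, if $X^T$ has stable and unstable factors $\mu_s<1<\mu_u$, then it contracts slopes about $E^{wu}$ in $TM/\langle X\rangle$ by $\mu_s/\mu_u$, while $\|dX^{-T}\|=1/\mu_s$. We use this fact only in Sections~\ref{5} and~\ref{6}.
\end{remark}

\subsection{Liouville manifolds and interpolation systems}\label{2.2}

In a {\em Liouville manifold}, the field $Y$ defined by $\iota_Y\omega=\alpha$ is complete, and $W$ is exhausted by compact domains along whose boundaries $Y$ points outward. We have
\begin{equation}\label{scale}
(Y^t)^*\alpha=e^t\alpha,\qquad (Y^t)^*\omega=e^t\omega,\qquad\alpha(Y)=0.
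\end{equation}
The {\em skeleton} $\Lambda$ is the set of points with relatively compact forward orbit. Every backward orbit approaches it.

A closed invariant $C^1$ submanifold is {\em $C^1$-persistent} if it is the maximal invariant set in some neighborhood, and the maximal invariant set of every $C^1$-close flow in that neighborhood is a $C^1$-close submanifold. By the theorems of Hirsch-Pugh-Shub \cite{hps} and Ma\~n\'e \cite{mane}, in the form for flows recalled in \cite[Section~2.2.3]{H}, this is equivalent to normal hyperbolicity. This equivalence defines the bundle $E^n$ in Theorem~\ref{main}, and, as in \cite{H}, it is the only way in which persistence enters. Thus our hypothesis is that there is a continuous invariant splitting $TW|_\Lambda=T\Lambda\oplus E^n$, with $E^n$ exponentially expanded, and that there are $C,c>0$ with
\begin{equation}\label{nh}
\|Y^t_*|_{T_x\Lambda}\|\le Ce^{-ct}\,\|Y^t_*|_{E^n_x}\|\qquad(x\in\Lambda,\ t\ge0).
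\end{equation}

\begin{definition}\label{lis}
A {\em LIS of class $C^r$}, $r\ge1$, is a 1-form $\lambda_-\alpha_-+\lambda_+\alpha_+$ on $\R_s\times M$ such that

(1) $\alpha_-$ and $\alpha_+$ are negative and positive $C^r$ contact forms on $M$ with transverse kernels;

(2) $\lambda_\pm$ are positive $C^r$ functions, and $s\mapsto\ln(\lambda_+/\lambda_-)(s,x)$ is an increasing diffeomorphism of $\R$ for each $x$;

(3) its differential is non-degenerate, and its Liouville vector field is $C^1$ and complete.

It {\em supports} a vector field $X$ spanning $\ker\alpha_-\cap\ker\alpha_+$ if $X$ has a dominated splitting $TM/\langle X\rangle=E\oplus F$ and, at each point, the planes $\ker(a\alpha_-+b\alpha_+)$ with $a,b>0$ include $E$ but not $F$. We orient the dominating bundle $F$ so that these covectors are positive on it.
\end{definition}

Here a dominated splitting is a continuous invariant splitting for which $\|X^t_*|_E\|/\|X^t_*|_F\|$ decays exponentially, and lines in $TM/\langle X\rangle$ are identified with planes containing $X$. By \cite{mitsumatsu,et}, the support condition only amounts to choosing the direction of $X$. These are the notions of \cite[Section~3.4]{H}, with the regularity recorded and with completeness included in the definition.

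\section{Dynamics on a persistent skeleton}\label{3}

In this section we assume the hypotheses of Theorem~\ref{main} and prove part (a).

\subsection{The symplectic splitting and the basic inequality}

Since $W$ and $\Lambda$ are oriented, $E^n$ has a continuous unit section $e_n$. Let $k$ be the section of the characteristic line $\ker(\omega|_{T\Lambda})$ with $\omega(e_n,k)=1$, and let $P$ be the $\omega$-orthogonal complement of $\langle e_n,k\rangle$. Then $T\Lambda=\langle k\rangle\oplus P$ is a continuous invariant splitting, and $\omega|_P$ is an area form. By \eqref{scale} there are positive functions $\mu_t$ on $\Lambda$ with
$$Y^t_*k(x)=\mu_t(x)\,k(Y^tx),\qquad Y^t_*e_n(x)=\frac{e^t}{\mu_t(x)}\,e_n(Y^tx).$$
Put $u=|\alpha(e_n)|$ and $v=\|\alpha|_{T\Lambda}\|$. These functions have no common zero, so $q=u/v:\Lambda\to[0,\infty]$ is continuous. The sets $\Lambda_L=\{q=0\}$ and $\Lambda_T=\{q=\infty\}$ are compact, invariant and disjoint.

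\begin{lemma}\label{basic}
For $x\in\Lambda$ and $t\ge0$ we have $u(Y^tx)=\mu_t(x)u(x)$ and $\mu_t(x)v(x)\le Ce^{-ct}v(Y^tx)$. Hence
\begin{equation}\label{q}
q(Y^tx)\le Ce^{-ct}q(x).
\end{equation}
\end{lemma}

\begin{proof}
Evaluating $(Y^t)^*\alpha=e^t\alpha$ on $e_n$ gives the equality. Restricting it to $T_x\Lambda$ and using \eqref{nh} gives $e^tv(x)\le v(Y^tx)\,Ce^{-ct}e^t/\mu_t(x)$.
\end{proof}

\subsection{The two invariant sets}

\begin{lemma}\label{L}
Over $\Lambda_L$ we have $\mu_t\le C'e^{-ct}$ for $t\ge0$, and $P=\langle Y,e_u\rangle$ for a continuous section $e_u$ with $\alpha(e_u)=1$ and $Y^t_*e_u=e^te_u$. So $\Lambda_L$ is hyperbolic in $\Lambda$, with $E^s=\langle k\rangle$ and $E^u=\langle e_u\rangle$, and it is also hyperbolic in $W$.
\end{lemma}

\begin{proof}
On $\Lambda_L$ the function $v$ is bounded away from $0$, so Lemma~\ref{basic} gives the bound on $\mu_t$. We have $\omega(Y,e_n)=\alpha(e_n)=0$ and $\omega(Y,k)=0$. Thus $Y\in P$, and $\ker(\alpha|_P)=\langle Y\rangle$. Consider the continuous sections $w$ of $P|_{\Lambda_L}$ with $\alpha(w)=1$. Two of them differ by $bY$ for a function $b$, and $\sup|b|$ defines a complete metric. For $t>0$ the maps $w\mapsto e^{-t}Y^t_*w$ commute and contract this metric by $e^{-t}$. Their common fixed point is $e_u$.
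\end{proof}

\begin{lemma}\label{T}
$\Lambda_T$ is a finite union of hyperbolic repelling periodic orbits.
\end{lemma}

\begin{proof}
On $\Lambda_T$ the form $\iota_Y\omega$ vanishes on $T\Lambda$, so $\langle Y\rangle=\langle k\rangle$. There $u$ is bounded away from $0$, and hence so is $\mu_t$, uniformly in $t\ge0$. By \eqref{nh}, $\|Y^t_*|_P\|=O(e^{(1-c)t})$. As $Y^t_*$ multiplies area in $P$ by $e^t$, it expands every vector of $P$ by at least a constant times $e^{ct}$. So $\Lambda_T$ is hyperbolic in $W$, with unstable bundle $P\oplus E^n$ and no stable bundle.

For $x\in\Lambda_T$, the set $Y^{[-1,1]}W^u_{loc}(x)$ is therefore a neighborhood of $x$ in $W$. Cover $\Lambda_T$ by finitely many of these, centered at $x_1,\dots,x_m$. Then $\Lambda_T=Y^{-t}\Lambda_T$ lies within distance $o(1)$ of $\bigcup_iY^{[-1,1]}(Y^{-t}x_i)$ as $t\to\infty$. Along a sequence of times, each $Y^{-t}x_i$ converges to some $y_i\in\Lambda_T$, and so $\Lambda_T=\bigcup_iY^{[-1,1]}y_i$. An invariant set made of finitely many compact orbit segments is a finite union of periodic orbits.
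\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
By \eqref{q}, every point with $0<q<\infty$ is wandering, and its orbit approaches $\Lambda_L$ in forward time and $\Lambda_T$ in backward time. Lemma~\ref{T} shows that $\Lambda\ne\Lambda_T$, so $\Lambda_L\ne\emptyset$. The non-wandering set lies in the hyperbolic set $\Lambda_L\cup\Lambda_T$.

Let $x\in\Lambda_L$ be non-wandering. By \eqref{q}, forward orbits in $\Lambda$ which start near $x$ stay near $\Lambda_L$. The closing lemma in $W$ shows that $x$ is a limit of periodic points of $Y$. These belong to $\Lambda$ by the definition of the skeleton. This proves Axiom A.

Finally, for large $T$ the function $\ell=\int_0^T\operatorname{dist}(Y^{-t}(\cdot),\Lambda_T)^2dt$ is smooth near $\Lambda_T$ and has a transversely non-degenerate minimum along it. Its derivative
$$Y\ell=\operatorname{dist}(\cdot,\Lambda_T)^2-\operatorname{dist}(Y^{-T}(\cdot),\Lambda_T)^2$$
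is positive on a punctured neighborhood of $\Lambda_T$. So for small $\delta$, the set $\Lambda\cap\{\ell<\delta\}$ is a tubular neighborhood of $\Lambda_T$, disjoint from $\Lambda_L$, with boundary transverse to $Y$. By the first paragraph, the maximal invariant set of its complement is $\Lambda_L$.
\end{proof}

\section{Geometry near a transverse skeleton}\label{4}

We now add the assumption $\ker\alpha\pitchfork T\Lambda$ and prove part (b). The function $q$ is then bounded, and \eqref{q} gives $\max q\le Ce^{-ct}\max q$ for all $t\ge0$. So $\Lambda=\Lambda_L$, and $Y|_\Lambda$ is a synchronized Anosov vector field by Lemma~\ref{L}. Along $\Lambda$ we have $\ker\alpha=\langle k,Y,e_n\rangle$, and
\begin{equation}\label{diag}
Y^t_*=\operatorname{diag}(\mu_t,\ 1,\ e^t,\ e^t/\mu_t)\qquad\text{in the frame }(k,Y,e_u,e_n).
\end{equation}

\subsection{Thin collars and the invariant Lagrangian plane field}

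\begin{lemma}\label{collar}
Let $V$ be a $C^1$ vector field on a neighborhood $U$ of $\Lambda$, transverse to $\Lambda$. There is a smooth function $\rho$ on a smaller open neighborhood with the following properties. The set $D=\{|\rho|\le1\}$ is a compact neighborhood of $\Lambda$, and $Y$ points outward along $\partial D$. Moreover $V\rho>0$ on $D$, and each trajectory of $V$ in $D$ meets $\Lambda$ once.
\end{lemma}

\begin{proof}
Take a $C^1$ function $\rho_0$ near $\Lambda$ with zero set $\Lambda$ and $V\rho_0>0$. Since $E^n$ is expanded, we can fix $T$ such that $|\rho_0\circ Y^{-T}|\le\frac12|\rho_0|$ near $\Lambda$. Near $\Lambda$, the function $\rho_1=\int_0^T\rho_0\circ Y^{-t}dt$ again has zero set $\Lambda$ and $V\rho_1>0$, and $Y\rho_1=\rho_0-\rho_0\circ Y^{-T}$ has the sign of $\rho_1$. For small $\epsilon$, any smooth function $C^1$-close to $\rho_1/\epsilon$ on $\{|\rho_1|<2\epsilon\}$ will do.
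\end{proof}

\begin{proposition}\label{plane}
Near $\Lambda$ there is a $C^2$ vector field $V\subset\ker\alpha$, transverse to $\Lambda$, such that $\langle Y,V\rangle$ is an integrable plane field.
\end{proposition}

\begin{proof}
Fix $T>0$ with $\mu_T\le1$, and put $g=Y^{-T}$. Given a frame $(\tilde k,Y,\tilde e_n)$ of $\ker\alpha$, describe the action of the flow on planes by
$$Y^T_*\langle Y,\tilde e_n+z\tilde k\rangle_{g(x)}=\langle Y,\tilde e_n+\Gamma(x,z)\tilde k\rangle_x.$$
First work along $\Lambda$, with $(\tilde k,\tilde e_n)=(k,e_n)$ and with the metric making the frame in \eqref{diag} orthonormal. Writing $\mu=\mu_T(g(x))$, we find
$$\Gamma(x,z)=e^{-T}\mu^2z,\qquad\|dg_x\|=1/\mu.$$
So for $|z|\le1$,
\begin{equation}\label{bunch}
|\Gamma(x,z)|<1,\qquad|\partial_z\Gamma(x,z)|\cdot\max(1,\|dg_x\|)^2<1.
\end{equation}
These strict inequalities involve no derivatives of the frame or of the metric. They therefore survive when we replace both by smooth $C^0$-approximations defined near $\Lambda$. By continuity they then hold on a sufficiently thin domain $D$ from Lemma~\ref{collar}, and $Y^{-t}D\subset D$ for $t\ge0$.

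Let $\sigma:D\to(-1,1)$ be the $C^2$ function given by Lemma~\ref{section}, and put $V=\tilde e_n+\sigma\tilde k$ and $L=\langle Y,V\rangle$. Then $Y^T_*L=L$ on $D$. Uniqueness over $\Lambda$ gives $L=\langle Y,e_n\rangle$ there, so $V$ is transverse to $\Lambda$. For small $t\ge0$, the plane field $Y^t_*L$ on $D$ is also $Y^T$-invariant and has slope in $[-1,1]$. By uniqueness it equals $L$. Hence $[Y,V]\subset L$.
\end{proof}

\subsection{Reading off the interpolation}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Take $V$ from Proposition~\ref{plane}. Extend $e_u$ to a neighborhood $U$ of $\Lambda$ by the flow of $V$, with $U$ so thin that $\alpha(e_u)>0$ on it. Choose $\rho$ and $D\subset U$ by Lemma~\ref{collar}, and let $M$ be the smooth hypersurface $\{\rho=0\}$. The flow of $V/(V\rho)$ gives a $C^2$ identification
$$D=[-1,1]_s\times M,\qquad s=\rho.$$
Orient $M$ so that the product has the symplectic orientation, and let $\pi:D\to M$ be the projection.

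\medskip
{\em The model.} The plane field $\langle Y,\partial_s\rangle$ is integrable, hence invariant under translation in $s$. So it equals $\langle X,\partial_s\rangle$, where $X=(Y-(Y\rho)\partial_s)|_M$ is a non-singular $C^2$ vector field on $M$. At each point $\pi_*Y$ is a non-zero multiple of $X$. The factor is $1$ at $s=0$, so it is positive. The map $\pi|_\Lambda$ is a $C^1$ diffeomorphism, and therefore $X$ is a model of $Y|_\Lambda$. It has the dominated splitting $E=\pi_*\langle k,Y\rangle$, $F=\pi_*\langle e_u,Y\rangle$.

\medskip
{\em The contact forms.} Since $\alpha$ vanishes on $\partial_s$ and $X$, it is a $C^1$ family $\beta_s$, $s\in[-1,1]$, of 1-forms on $M$ annihilating $X$. Put $\alpha_\pm=\beta_{\pm1}$. These are a positive and a negative contact form, because $2\alpha\wedge d\alpha=\iota_Y(\omega\wedge\omega)$ and $Y$ points outward along $\partial D$.

The covectors $\beta_s=\iota_Y\omega$ and $\partial_s\beta_s=\iota_{\partial_s}\omega$ are independent. So at each $x\in M$, the covector $\beta_s(x)$ turns with non-zero angular speed in the plane of covectors annihilating $X$. It stays in an open half-plane, since it is positive on the vector $\pi_*e_u$, which does not depend on $s$. Hence $\alpha_-$ and $\alpha_+$ are independent, and on the interior of $D$
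$$\alpha=a_-\alpha_-+a_+\alpha_+,$$
where $a_\pm$ are positive $C^1$ functions and $s\mapsto\ln(a_+/a_-)$ is an increasing diffeomorphism $(-1,1)\to\R$. The plane $\ker\beta_s(x)$ equals $E$ when $(s,x)\in\Lambda$. It never equals $F$, since $\beta_s(\pi_*e_u)>0$.

\medskip
{\em The completion.} Let $f\ge0$ be a smooth function of $\rho$ on $\operatorname{int}D$ which is non-decreasing in $|\rho|$, tends to $\infty$ at $\partial D$, and is supported so close to $\partial D$ that $Yf\ge0$. Define
$$\Psi:\operatorname{int}D\to W,\qquad\Psi(p)=Y^{f(p)}(p).$$
By \eqref{scale}, $\Psi^*\alpha=e^f\alpha$. The map $\Psi$ is a local diffeomorphism because $1+Yf>0$, and it is the identity on $\Lambda$. Any other orbit of $Y$ lies in $\operatorname{int}D$ for an interval of times $(-\infty,t_0)$ with $t_0$ finite. On it $\Psi$ acts by $t\mapsto t+f$, an increasing bijection onto $\R$. So $\Psi$ is a diffeomorphism.

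After reparametrizing $(-1,1)$ by $\R$, the form $\Psi^*\alpha=(e^fa_-)\alpha_-+(e^fa_+)\alpha_+$ is the pullback of $\alpha$ by a $C^2$ diffeomorphism $\R\times M\to W$. In particular its Liouville vector field is $C^1$ and complete. It is thus a LIS of class $C^1$ supporting $X$.
\end{proof}

\section{Geometric rigidity via the cotangent lift}\label{5}

The goal of this section is to prove Theorem~\ref{rigid} and to deduce Theorem~\ref{main}(c).

\subsection{Interpolation systems as global sections}\label{5.1}

Let $\alpha$ be a LIS supporting a $C^2$ vector field $X$, with Liouville vector field $Y$. Put
$$A=\{p\in T^*M:p(X)=0\},\qquad A^+=\{p\in A:p\text{ is positive on }F\}.$$
Let $\can$ be the tautological form of $T^*M$ and $R$ the fiberwise radial vector field, so that $\iota_Rd\can=\can$. The cotangent lift $\hat X^t=(X^{-t})^*$ preserves $\can$, $R$ and $A^+$. It is the Hamiltonian flow of the function $p(X)$. So along $A$, the field $\hat X$ spans $\ker(d\can|_{TA})$ and satisfies $\can(\hat X)=0$.

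Regard $\alpha$ as a map $j:\R\times M\to A$, so that $j^*\can=\alpha$ and $j^*d\can=d\alpha$. By Definition~\ref{lis}, $j$ is an embedding. Its image $S$ lies in the field of open cones $\mathcal C=\{a\alpha_-+b\alpha_+:a,b>0\}\subset A^+$ and meets each ray of $\mathcal C$ once, transversely.

\begin{lemma}\label{global}
The hypersurface $S\subset A^+$ is transverse to $\hat X$. For each $p\in A^+$ there is exactly one $\tau$ with $\hat X^\tau p\in S$.
\end{lemma}

\begin{proof}
Transversality holds because $d\can$ is non-degenerate on $S$. The vector $j_*Y-R$ is $d\can$-orthogonal to $TS$ and to $\hat X$, hence to $TA$. So $j_*Y=R+\kappa\hat X$ for a continuous function $\kappa$ on $S$.

Let $I=\{\tau:\hat X^\tau p\in\mathcal C\}$. As $\tau\to-\infty$, domination pushes the ray of $\hat X^\tau p$ towards the field of rays in $A^+$ annihilating $E$, which lies in $\mathcal C$. So $I\ne\emptyset$. The forms $\alpha_\pm\wedge\mathcal L_X\alpha_\pm=-\iota_X(\alpha_\pm\wedge d\alpha_\pm)$ are non-zero and have opposite signs. Hence $\hat X$ crosses the two faces of $\mathcal C$ in opposite angular directions, that is, both inward or both outward. So $I$ is an interval.

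For $\tau\in I$ there is a unique $t(\tau)$ with $e^{t(\tau)}\hat X^\tau p\in S$. As $R$ and $\hat X$ are both transverse to $S$, the function $t(\tau)$ is $C^1$ with non-zero derivative. As they commute, the trajectory of $j_*Y$ through one of these points has the form $t\mapsto e^t\hat X^{\tau(t)}p$, with $\tau'=\kappa$. By completeness it is defined for all $t$. So $t:I\to\R$ is a bijection, and it vanishes exactly once.
\end{proof}

The next lemma is Liv\v sic's regularity argument (see \cite[Section~19.2]{kh}). Primes refer to the objects associated with $X'$.

\begin{lemma}\label{livsic}
In case (2) of Theorem~\ref{rigid}, the map $h^*:A'\to A$ is a $C^1$ diffeomorphism.
\end{lemma}

\begin{proof}
By Remark~\ref{weak}, $A$ and $A'$ have $C^1$ frames consisting of forms which define the weak bundles. If $\theta$ and $\theta'$ are corresponding members of these frames, then $h^*\theta'=\pm e^b\theta$ with $b$ continuous. We must show that $b$ is $C^1$.

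Write $(X^t)^*\theta=e^{a(t,\cdot)}\theta$, define $a'$ likewise, and write $h(X^tx)=(X')^{\tau(t,x)}h(x)$. The functions $a$ and $a'$ are $C^1$, and so is $\tau$ by the implicit function theorem. Hence
$$B_t(x):=b(X^tx)-b(x)=a'(\tau(t,x),h(x))-a(t,x)$$
is $C^1$ in $(t,x)$. In particular $Xb$ exists and is continuous. For $x$ and $y$ on one strong stable leaf,
$$b(x)-b(y)=\sum_{m\ge0}\big(B_1(X^my)-B_1(X^mx)\big).$$
The series of derivatives along $E^s$ converges uniformly, so $b$ has a continuous derivative along $E^s$. Reversing time gives the same along $E^u$. These three derivatives define a continuous 1-form $\zeta$. Nearby points $x,y$ are joined by a stable, an unstable and a flow arc of total length $O(|y-x|)$. Integrating $\zeta$ along them gives $b(y)-b(x)=\zeta_x(y-x)+o(|y-x|)$ in a chart. So $db=\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
The map $h^*:(A')^+\to A^+$ is a diffeomorphism, of class $C^\infty$ in case (1) and $C^1$ in case (2). It preserves the tautological forms and takes orbits of $\hat X'$ to orbits of $\hat X$. By Lemma~\ref{global}, both $S$ and $h^*S'$ meet each orbit in $A^+$ once, transversely. Sliding along orbits thus gives a diffeomorphism $p\mapsto\hat X^{\tau(p)}p$ from one to the other, of the required class. It pulls $\can$ back to $\can+\can(\hat X)\,d\tau=\can$.
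\end{proof}

\subsection{The exponential model}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
The given model $X$ and the model found in (b) are Anosov, and they are related by a $C^1$ diffeomorphism. By Theorem~\ref{rigid}(2), it suffices to find an exponential LIS of class $C^r$ which supports $X$ and induces the orientation of $F$ given by $e_u$. This is the construction of \cite{mitsumatsu,hoz3,massoni}, which we recall.

Choose $C^1$ forms $\theta_u$ and $\theta_s$ with kernels $E^{ws}$ and $E^{wu}$, with $\theta_u$ positive on $F$. Replace each form $\theta$ by $\int_0^T(X^t)^*\theta\,dt$ with $T$ large. Then $\mathcal L_X\theta_u=r_u\theta_u$ and $\mathcal L_X\theta_s=r_s\theta_s$ with $r_s<0<r_u$. For a frame $(\theta_1,\theta_2)$ of $A$, define a quadratic form $Q$ at each point by
$$(a\mathcal L_X\theta_1+b\mathcal L_X\theta_2)\wedge(b\theta_1+a\theta_2)=Q(a,b)\,\theta_1\wedge\theta_2.$$
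For $(\theta_u,\theta_s)$ we get the positive definite form $r_ua^2-r_sb^2$. Choose a $C^r$ frame $(\theta_1,\theta_2)$ so $C^1$-close to this one that $Q$ is still positive definite. Put $\alpha_\pm=(\theta_1\pm\theta_2)/2$ and
$$\beta=e^{-s}\alpha_-+e^s\alpha_+=\cosh s\,\theta_1+\sinh s\,\theta_2.$$
The inequalities $Q(1,\pm1)>0$ say that $\alpha_\pm$ are contact forms of opposite signs. Changing the sign of $\theta_2$ if necessary, $\alpha_+$ is the positive one. The inequality $Q(\cosh s,\sinh s)>0$ says that $\iota_Xd\beta$ and $\iota_{\partial_s}d\beta$ are independent. Since $d\beta(X,\partial_s)=0$, this means that $d\beta$ is non-degenerate. The Liouville vector field is a combination of $X$ and $\partial_s$. By Cramer's rule, its coefficients are quadratic forms in $(\cosh s,\sinh s)$ divided by $Q(\cosh s,\sinh s)$. They are bounded, so the field is complete. Finally, $\alpha_\pm$ are close to the two forms $(\theta_u\pm\theta_s)/2$, so $\beta$ supports $X$ and induces the given orientation.
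\end{proof}

\section{Regularity of the skeleton dynamics}\label{6}

In this section we prove Proposition~\ref{nosmooth}. The example is a mapping torus of the kind considered by Huang \cite{huang}. The obstruction is a resonant term at a periodic orbit, in the spirit of the Anosov cocycle \cite{hk}.

\subsection{The example}

Take a linear automorphism of $\mathbb T^2$ with eigenvalues $0<\nu<1<\nu^{-1}$ and local eigencoordinates $(x,y)$. Choose a smooth function $\chi$ on $\mathbb T^2$, equal to $(\nu^{-2}-\nu^{-1})y$ near the origin, with $m:=\nu^{-1}+\chi_y>1$. Then $(x,y)\mapsto(\nu x,\nu^{-1}y+\chi)$ is an Anosov diffeomorphism, since its derivative is triangular with diagonal $(\nu,m)$. It lifts to $N=\mathbb T^2\times\R_p$ as
$$G_0(x,y,p)=\big(\nu x,\ \nu^{-1}y+\chi,\ (mp+\chi_x)/\nu\big),\qquad G_0^*\theta=m\theta,\quad\text{where }\theta=dy-p\,dx.$$
Near the origin, $G_0=\operatorname{diag}(\nu,\nu^{-2},\nu^{-3})$. The graph of the slope of the stable bundle is an invariant $C^1$ torus. It is normally repelling, since $G_0$ multiplies the vertical distance to it by $m/\nu>m$. It contains a transverse homoclinic orbit of the origin, which passes through points $a=(0,y_0,p_0)$ and $b=(x_0,0,0)$ of the linear region. After changing $\chi_x$ slightly at one point of this orbit between $a$ and $b$, we have $x_0y_0p_0\ne0$.

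Let $\phi^\tau$ be the contact flow of a compactly supported Hamiltonian which equals $x^4p^2$ on a box containing $0$, $a$ and $b$. There it is given by
\begin{equation}\label{phi}
\phi^\tau(x,y,p)=\Big(\frac{x}{1+2\tau I},\ y-\tau x^4p^2,\ p(1+2\tau I)^2\Big),\qquad I=x^3p,
\end{equation}
and it commutes with the linear map $G_0$. Put $G=G_0\circ\phi^\epsilon$ with $\epsilon>0$ small. Then $G^*\theta=e^r\theta$ with $r$ bounded between positive constants. By \cite{hps}, the torus persists as a normally repelling $C^1$ graph $\Sigma$. It still attracts all backward orbits, and all other forward orbits escape. The homoclinic orbit persists as well, and we keep the notation $a,b$.

Let $(W,\alpha)$ be the quotient of $(N\times\R_t,e^t\theta)$ by $(z,t)\mapsto(G(z),t-r(z))$. Its Liouville flow is a suspension of $G$, and its skeleton $\Lambda$ is the suspension of $\Sigma$. This skeleton is oriented and normally repelling, hence persistent. It is transverse to $\partial_p\in\ker\alpha$. The forward images of a collar as in Lemma~\ref{collar}, whose proof uses only normal repulsion, exhaust $W$. So the hypotheses of Theorem~\ref{main}(b) hold.

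\subsection{The obstruction}

\begin{proof}[Proof of Proposition~\ref{nosmooth}]
Suppose that $Y|_\Lambda$ has a $C^\infty$ model. The return map of the periodic orbit corresponding to the origin is then a smooth germ, $C^1$-conjugate to $G|_\Sigma$, with eigenvalues $\nu$ and $\nu^{-2}$. By the Sternberg-Chen theorem, formally conjugate smooth germs at a hyperbolic fixed point are smoothly conjugate \cite[Section~6.6]{kh}. So in suitable smooth coordinates the return map has only resonant terms:
$$(x,y)\mapsto\big(\nu x\,P_1(J),\ \nu^{-2}y\,P_2(J)\big),\qquad J=x^2y,\quad P_1(0)=P_2(0)=1.$$
On the $x$-axis the conjugacy is $C^1$ and commutes with multiplication by $\nu$. So it is linear there, and we rescale $x$ to make it the identity. Move $a$ and $b$ along their orbit into the domain of the conjugacy.

In each of the two systems, the transition map from a neighborhood of $a$ to a neighborhood of $b$ is smooth. Let $\gamma(t)$ be the point near $a$ which it sends to $x_0+t$ on the $x$-axis. The $x$-coordinate of $\gamma(t)$ has a simple zero at $t=0$, by transversality. The transition map sends $\{x=0\}$ to a smooth graph through $b$. We write it as $x=\psi(y,p)$ for $G$, and as $x=\bar\psi(y)$ in the model.

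By the inclination lemma, there are $t_n\to0$ such that the first $n$ backward iterates of $\gamma(t_n)$ stay in the chart, and the last one lies on this graph and tends to $b$. By the conjugacy, the same $t_n$ serve for both systems. The quantities $I$ and $J$ are exponentially small in $n$ along these orbit segments. So the $x$-coordinate of $\gamma(t_n)$ is asymptotic to $x_0\delta$, where $\delta=\nu^n$. We now compute $t_n$ in two ways.

For $G$, write $\gamma(t_n)=(x,y,p)$, so that $I\sim x_0^3p_0\delta^3$. By \eqref{phi},
$$x=\delta(1-2n\epsilon I)\,\psi\big(\delta^2y+O(n\delta^6),\ \delta^3p+O(n\delta^6)\big).$$
Hence
$$x-\delta\,\psi(\delta^2y,\delta^3p)\sim-2\epsilon x_0^4p_0\,n\delta^4.$$
The left side is a smooth function of $(t,\delta)$ evaluated at $(t_n,\nu^n)$. It vanishes at $(0,0)$, with non-zero $t$-derivative. By the implicit function theorem, $t_n-\Theta(\delta)\sim c_1n\delta^4$ for a smooth function $\Theta$ and a constant $c_1\ne0$.

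In the model, write $\gamma(t_n)=(x,y)$ and $\gamma(0)=(0,\bar y_0)$, where $\bar y_0\neq0$. Each step multiplies $J$ by $1+O(J)$, so $J\sim x_0^2\bar y_0\delta^2$ uniformly along the segment. Multiplying the $n$ factors $P_1(J)$, and likewise the $n$ factors $P_2(J)$, we find
$$x-\delta\,\bar\psi(\delta^2y)=P_1'(0)\,x_0^3\bar y_0\,n\delta^3(1+o(1))+O(n\delta^5).$$
So for a smooth function $\bar\Theta$, the difference $t_n-\bar\Theta(\delta)$ is either asymptotic to a non-zero multiple of $n\delta^3$, or is $O(n\delta^5)$.

Subtracting, we see that along $\delta=\nu^n$ the smooth function $\bar\Theta-\Theta$ is asymptotic to a non-zero multiple of $\delta^3\ln\delta$ or of $\delta^4\ln\delta$. This contradicts Taylor's theorem.
\end{proof}

\section{Questions}\label{7}

Hozoori asks whether $\Lambda_T$ can be non-empty \cite[Section~10]{H}, and our proof does not decide this. In the transverse case, Theorem~\ref{main}(b) and Proposition~\ref{nosmooth} show that the skeleton dynamics always has a $C^2$ model but not always a smooth one. This suggests the following.

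\begin{question}
Which $C^2$ Anosov 3-flows are models for the skeleton dynamics of a smooth Liouville manifold?
\end{question}

\begin{thebibliography}{00}

\bibitem{bby} F. B\'eguin, C. Bonatti and B. Yu, {\em Building Anosov flows on 3-manifolds.} Geom. Topol. 21 (2017), 1837--1930.

\bibitem{clmm} K. Cieliebak, O. Lazarev, T. Massoni and A. Moreno, {\em Floer theory of Anosov flows in dimension three.} arXiv:2211.07453.

\bibitem{dr} G. Dimitroglou Rizell, {\em On weakly exact Lagrangians in Liouville bi-fillings.} arXiv:2412.20941.

\bibitem{doering} C. Doering, {\em Persistently transitive vector fields on three-dimensional manifolds.} Pitman Res. Notes Math. Ser. 160 (1987), 59--89.

\bibitem{et} Y. Eliashberg and W. Thurston, {\em Confoliations.} University Lecture Series 13, Amer. Math. Soc., 1998.

\bibitem{fh} T. Fisher and B. Hasselblatt, {\em Hyperbolic flows.} European Mathematical Society, 2019.

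\bibitem{geiges} H. Geiges, {\em Examples of symplectic 4-manifolds with disconnected boundary of contact type.} Bull. London Math. Soc. 27 (1995), 278--280.

\bibitem{gls} M. Gidea, R. de la Llave and T. M-Seara, {\em Geometric, topological and dynamical properties of conformally symplectic systems, normally hyperbolic invariant manifolds, and scattering maps.} arXiv:2508.14794.

\bibitem{giroux} E. Giroux, {\em Ideal Liouville domains, a cool gadget.} arXiv:1708.08855.

\bibitem{hasselblatt} B. Hasselblatt, {\em Regularity of the Anosov splitting and of horospheric foliations.} Ergodic Theory Dynam. Systems 14 (1994), 645--666.

\bibitem{hps} M. Hirsch, C. Pugh and M. Shub, {\em Invariant manifolds.} Lecture Notes in Mathematics 583, Springer, 1977.

\bibitem{H} S. Hozoori, {\em Regularity and persistence in non-Weinstein Liouville geometry via hyperbolic dynamics.} arXiv:2409.15592.

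\bibitem{hoz3} S. Hozoori, {\em Symplectic geometry of Anosov flows in dimension 3 and bi-contact topology.} Adv. Math. 450 (2024), 109764.

\bibitem{huang} Y. Huang, {\em A dynamical construction of Liouville domains.} Proc. Amer. Math. Soc. 148 (2020), 5323--5330.

\bibitem{hk} S. Hurder and A. Katok, {\em Differentiability, rigidity and Godbillon-Vey classes for Anosov flows.} Publ. Math. IH\'ES 72 (1990), 5--61.

\bibitem{kh} A. Katok and B. Hasselblatt, {\em Introduction to the modern theory of dynamical systems.} Cambridge University Press, 1995.

\bibitem{mane} R. Ma\~n\'e, {\em Persistent manifolds are normally hyperbolic.} Trans. Amer. Math. Soc. 246 (1978), 261--283.

\bibitem{massoni} T. Massoni, {\em Anosov flows and Liouville pairs in dimension three.} Algebr. Geom. Topol. 25 (2025), 1793--1838.

\bibitem{massoni2} T. Massoni, {\em Taut foliations and contact pairs in dimension three.} arXiv:2405.15635.

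\bibitem{massoni3} T. Massoni, {\em A symplectic viewpoint on Anosov flows.} arXiv:2503.00123.

\bibitem{mcduff} D. McDuff, {\em Symplectic manifolds with contact type boundaries.} Invent. Math. 103 (1991), 651--671.

\bibitem{mitsumatsu} Y. Mitsumatsu, {\em Anosov flows and non-Stein symplectic manifolds.} Ann. Inst. Fourier 45 (1995), 1407--1421.

\end{thebibliography}
\end{document}
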